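# Exact mobility rings and a hidden self-duality in a non-Hermitian non-Abelian quasiperiodic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when SU(2) gauge fields create mobility rings in the spin-1/2 nonreciprocal Aubry-André chain. For all parameters, the ring is the set where the smallest decay rates in position and momentum space are equal. We prove that the eigenstates on its two sides concentrate in position and in momentum, respectively. Noncommuting hoppings do not always produce a ring: when the hopping angles equal $\pm\pi\alpha$, with $\alpha$ the modulation frequency, a hidden self-duality makes the transition sharp. At strong nonreciprocity we obtain a complete classification for every irrational $\alpha$. Localized and extended states coexist if and only if the hoppings do not commute and the stronger one is not self-dual. We also find closed-form mobility edges for anticommuting hoppings in this limit, and show that the previously proposed circular ring is not exact.

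## I. Introduction

A quasiperiodic potential can drive an Anderson transition [1] in one dimension. In the Aubry-André (AA) chain, self-duality forces all states to localize at the same potential strength [2]. When this duality is lost, localized and extended states may coexist on either side of a mobility edge.

Nonreciprocal hopping competes with localization [3]. It shifts the AA transition, which then coincides with a change of spectral winding [4,5]. In the complex energy plane, mobility edges become mobility rings [6]. Exact rings have been found for models that reduce to a scalar chain [6,7], where Avila's global theory [8] gives the Lyapunov exponent.

Non-Abelian hopping generally prevents such a reduction. Pang et al. introduced a Hatano-Nelson chain with SU(2) hopping [9], and related chains have been built from circuits and oscillators [10]. Zhou studied non-Abelian on-site modulations [11]. Closest to the present work, Chen, Zhang, Li and Zhang [12] added an AA potential to the chain of Ref. [9]. From numerics they concluded that non-Abelian fields induce a mobility ring. They conjectured that the ring is a circle about the origin, with a radius fixed by the clean spectrum. To our knowledge, neither the coexistence nor the circle has been proved.

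Here we prove three results for this model.

1. We give an exact equation for the ring, valid for all parameters, and derive its consequences for eigenstates.
2. We exhibit non-Abelian fields that have no mixed phase at any nonreciprocity.
3. At strong nonreciprocity we identify all SU(2) fields that have a mixed phase. For the angles and frequency of Ref. [12], there are potential strengths at which no circle about the origin separates the two kinds of states.

Several tools come from earlier work. Comparing harmonics of the determinant goes back to Chambers [13], and Gonçalves et al. [14] developed it into a localization criterion. Position-space and dual Lyapunov exponents are compared in Refs. [15], and are related to acceleration and winding in Refs. [16]. Han and Schlag [17] derived localization by counting zeros of determinants.

Section II defines the model. Section III presents the three results, and Sec. IV concludes. The longer estimates are proved in the appendices.

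## II. Model

We consider two-component amplitudes $\psi_j$ with

$$
(H\psi)_j=J_lA\psi_{j+1}+J_rB\psi_{j-1}+V\cos(\phi+\omega j)\,\psi_j. \tag{1}
$$

Here $J_{l,r}=Je^{\pm g}$, $V=2\lambda>0$, and $\omega=2\pi\alpha$ with $\alpha\in(0,1)$ irrational. The matrices $A,B\in\mathrm{SU}(2)$ have eigenvalues $e^{\pm i\theta_l}$ and $e^{\pm i\theta_r}$. Reference [12] takes $A=e^{i\theta_l\sigma_y}$ and $B=e^{i\theta_r\sigma_x}$, but we allow arbitrary axes. The field is non-Abelian if $AB\ne BA$.

For periodic boundary conditions on $L$ sites, we replace $\alpha$ by reduced fractions $p/L\to\alpha$. We allow a twist $k$, which multiplies $J_{l,r}$ by $e^{\pm ik}$, and call the resulting matrix $H_L$. All statements hold for arbitrary real $k$ and $\phi$. A normalized eigenstate has inverse participation ratio $\mathrm{IPR}=\sum_j|\psi_j|^4$ and normalized participation ratio $\mathrm{NPR}=(L\cdot\mathrm{IPR})^{-1}$.

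The transfer matrices in position and momentum space are

$$
T(\phi)=\begin{pmatrix}\dfrac{E-V\cos\phi}{J_l}A^{-1}&-\dfrac{J_r}{J_l}A^{-1}B\\[2mm]1&0\end{pmatrix},\qquad
\hat T(k)=\begin{pmatrix}\dfrac{E-h(k)}{\lambda}&-1\\[2mm]1&0\end{pmatrix}, \tag{2}
$$

where $h(k)=J_le^{ik}A+J_re^{-ik}B$. Both arguments advance by $\omega$ at each step. Denote the Lyapunov exponents by $\gamma_1\ge\dots\ge\gamma_4$ and $\hat\gamma_1\ge\dots\ge\hat\gamma_4$, and put

$$
\gamma(E)=\min_i|\gamma_i|,\qquad \hat\gamma(E)=\min_i|\hat\gamma_i|,\qquad \Gamma_r=\sum_{i\le r}\gamma_i .
$$

We use three known facts.

- **(F1)** The exponents of an analytic one-frequency cocycle are jointly continuous in the cocycle and the frequency at every irrational frequency (Theorem 1.5 of Ref. [18]). At rational frequencies the exponents are averaged over the phase.
- **(F2)** For each $\delta>0$, the $n$-step products satisfy $\|\wedge^rT^{(n)}\|\le C_\delta e^{n(\Gamma_r+\delta)}$. This holds uniformly in the phase and for all sufficiently close cocycles and frequencies [18,19].
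- **(F3)** Let a cocycle lie within $\delta$ of a constant diagonal matrix with bounded norm and inverse. Its exponents then lie within $O(\delta)$ of those of that matrix. This is the usual invariant-cone estimate.

## III. Emergence of mobility rings

### A. The exact ring

Let $\Sigma=\{E:\gamma(E)\hat\gamma(E)=0\}$.

**Theorem 1.** The eigenvalues of $H_L$ accumulate only on $\Sigma$. Let $E_L\to E$ be eigenvalues with normalized eigenstates $\psi$, and fix $\delta>0$.

(a) If $\gamma(E)>0$, then for large $L$ one has $|\psi_j|\le e^{-\gamma\delta L/4}$, except within distance $\delta L$ of at most four sites. In particular, $\mathrm{NPR}\to0$.

(b) If $\hat\gamma(E)>0$, the same bound holds with $\hat\gamma$ for the amplitudes $\hat\psi_n$ at momenta $2\pi pn/L$. In particular, $\mathrm{IPR}\to0$.

We call these states localized and extended, respectively. By continuity they are separated by the mobility ring

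$$
\boxed{\gamma(E)=\hat\gamma(E).} \tag{3}
$$

As $|E|\to\infty$, the difference $\gamma-\hat\gamma$ tends to $\ln[\lambda/\max(J_l,J_r)]$. The ring is therefore compact unless $V=2\max(J_l,J_r)$. It may have several components.

The proof starts from the determinant. Let $X$ be the cyclic shift and $Y=\mathrm{diag}(\zeta^j)$ with $\zeta=e^{2\pi ip/L}$, so that $XY=\zeta YX$. Conjugation by $X$ or $Y$ shifts $\phi$ or $k$ by $\pm2\pi p/L$. Hence

$$
D_L=\det(H_L-E)=\sum_{|m|+|n|\le2}a_{mn}(E)\,e^{iL(mk+n\phi)}. \tag{4}
$$

A spin rotation makes both $A$ and $B$ symmetric. Transposition combined with $j\to-j$ then gives $a_{m,-n}=a_{mn}$.

Given $E_L\to E$, pass to a subsequence on which all $c_{mn}=\lim L^{-1}\ln|a_{mn}(E_L)|$ exist in $[-\infty,\infty)$. The outermost coefficients come from determinants such as $\det(J_le^{ik}AX+\lambda e^{i\phi}Y)$, which factorize over spin. This gives

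$$
c_{2,0}=2\ln J_l,\quad c_{-2,0}=2\ln J_r,\quad c_{0,2}=2\ln\lambda,\quad c_{\pm1,1}\le\tfrac12(c_{\pm2,0}+c_{0,2}). \tag{5}
$$

With $z=e^{iLk}$, the block transfer identity [20] reads $|D_L|=J_l^{2L}|z|^{-2}|\det(z-T^{(L)})|$. Thus $\mathrm{tr}\wedge^rT^{(L)}$ is a trigonometric polynomial of degree at most two in $L\phi$, whose coefficients have moduli $|a_{2-r,n}|/J_l^{2L}$. Its log-modulus differs from that of its largest coefficient by $O(1)$ in $L^1(d\phi)$.

The concave envelope of $r\mapsto\ln|\mathrm{tr}\wedge^rT^{(L)}|$ equals, up to $O(1)$, the logarithm of the product of the $r$ largest eigenvalue moduli. By (F1), $\Gamma_r+2\ln J_l$ is therefore the concave envelope of $\max_nc_{2-r,n}$. Taking Legendre transforms, and repeating the argument in momentum space, we find for all real $s$

$$
\begin{aligned}
\max_{m,n}(c_{mn}+ms)&=\ln(J_lJ_r)+\tfrac12\sum_i|s-\gamma_i|,\\
\max_{m,n}(c_{mn}+ns)&=2\ln\lambda+\tfrac12\sum_i|s-\hat\gamma_i|.
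\end{aligned} \tag{6}
$$

In particular, the $\hat\gamma_i$ come in opposite pairs. Let $F(E)=\max c_{mn}$, and call $(m,n)$ *dominant* if $c_{mn}=F$. Comparing slopes at $s=0$ shows that

- $\gamma>0$ exactly when all dominant pairs have the same $m$;
- $\hat\gamma>0$ exactly when all dominant pairs have $n=0$.

Outside $\Sigma$, one term of Eq. (4) thus exceeds all the others exponentially. No eigenvalues accumulate there, and $L^{-1}\ln|D_L|\to F$ locally uniformly, so $F$ is harmonic outside $\Sigma$. The winding number of $D_L$ over one period of the twist is $\#\{i:\gamma_i<0\}-2$. Appendix A proves parts (a) and (b).

We will also need to count eigenvalues.

**Counting criterion.** Let $N$ be a bounded domain. Suppose no harmonic function $u\le F$ on $N$ equals $F$ on $N\setminus\Sigma$. Then the fraction of eigenvalues in $N$ has a positive lower limit.

Indeed, the subharmonic functions $L^{-1}\ln|D_L|$ are precompact in $L^1_{\rm loc}$. Every limit is at most $F$ and equals $F$ outside $\Sigma$. If the fraction tended to zero along a subsequence, some limit would be harmonic in $N$.

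### B. Non-Abelian fields without a mixed phase

Call the transition *sharp at $V_c$* if $\hat\gamma>0$ on all of $\Sigma$ for $V<V_c$, and $\gamma>0$ on all of $\Sigma$ for $V>V_c$. Call an angle *self-dual* if it equals $\pm\pi\alpha$ modulo $\pi$.

**Theorem 2.** The transition is sharp at $V_c=2\max(J_l,J_r)$ in each of the following cases:

(a) $AB=BA$;

(b) $\theta_l$ and $\theta_r$ are both self-dual;

(c) $\theta_l$ is self-dual and $g\ge1$.

Case (a) is the scalar AA mechanism [4]. Case (b) includes the model of Ref. [12] at $\theta_l=\theta_r=\pi\alpha$. That field is non-Abelian, yet it has no mixed phase for any $g$.

The key is the following identity. If $\theta_l$ is self-dual, then for every $B$ and $E$,

$$
c_{1,0}-\ln J_l=c_{0,1}-\ln\lambda. \tag{7}
$$

Here the coefficients are computed with the approximants $A=\pm e^{i\pi p\sigma_z/L}$. By (F1), this choice does not affect Eq. (6).

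To prove Eq. (7), set $e^{ik}=\xi/\tau$, $e^{i\phi}=1/\tau$ and $Z=Y^{-1}X$. Then

$$
\tau Y^{-1}(H_L-E)=(\lambda+J_l\xi AZ)-\tau EY^{-1}+\tau^2\left(\lambda Y^{-2}+\frac{J_r}{\xi}BY^{-1}Z^{-1}Y^{-1}\right). \tag{8}
$$

The unitary $Z$ has simple eigenvalues $z_0\zeta^{-r}$ with $r\in\mathbb Z_L$, and $Y^{-1}$ sends $r$ to $r+1$. In this basis the first term is diagonal. The second advances $r$ by one and conserves spin, and the third advances $r$ by two.

The diagonal entries are $\lambda\pm J_l\xi z_0\zeta^{-r+\sigma/2}$, where $\sigma=\pm1$ labels the spin. One choice of $\xi$, with $|\xi|=\lambda/J_l$, makes the entries at $(0,\downarrow)$ and $(1,\uparrow)$ vanish together.

By Eq. (4), the coefficient of $\tau^L$ in the determinant of Eq. (8) is $a_{1,0}\xi^L+a_{0,1}$, up to a phase. For $L\ge3$, a permutation contributes at this order only if it has exactly one nontrivial cycle, which goes once around $\mathbb Z_L$. For the contribution to be nonzero, this cycle must contain both states with vanishing diagonal entries. It must then step directly from $(0,\downarrow)$ to $(1,\uparrow)$. This is impossible, because unit steps conserve spin. Hence $a_{1,0}\xi^L+a_{0,1}=0$, which proves Eq. (7). Reflection gives the analogous identity for $c_{-1,0}$ and $J_r$ when $\theta_r$ is self-dual.

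Now take $J_l\ge J_r$. If $\lambda<J_l$, Eqs. (5) and (7) exclude dominant pairs with $n\ne0$, so $\hat\gamma>0$. If $\lambda>J_l$, they exclude $m>0$, so $\gamma_2>0$. In case (b) the reflected identity also excludes $m<0$, so $\gamma>0$.

In case (c), set $\lambda=1>J_l$. We may assume $|E|\le4$, since both transfer matrices are uniformly hyperbolic beyond the norm bound on $H$. The backward recursion gives $-\gamma_4\le\ln(7/J_r)$. If $\gamma_3\ge0$, then Eq. (6) yields $F=2\ln J_r-\gamma_4\le\ln(7e^{-2})<0$. This contradicts $F\ge c_{0,2}=0$, so again $\gamma>0$.

In case (a), the chain splits into two scalar chains. Each has $c_{\pm1,0}=\ln J_{l,r}$ and $c_{0,\pm1}=\ln\lambda$, and the same comparison applies. ∎

### C. Coexistence at strong nonreciprocity

We say that the chain is in a *mixed phase* if there are two compact sets, with $\gamma>0$ on one and $\hat\gamma>0$ on the other, each containing a fraction of the eigenvalues that stays bounded below as $L\to\infty$.

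**Theorem 3.** Let $\alpha$ be any irrational number, let $AB\neq BA$, and suppose $\theta_l$ is not self-dual. There is a nonempty open interval $I\subset(0,\infty)$ with the following property. For $\kappa\in I$ and all sufficiently large $g$, the chain with

$$
V=2J_l-2\kappa J_r \tag{9}
$$

is in a mixed phase. The threshold on $g$ is locally uniform in $\kappa$. If $\theta_l/\pi\notin\mathbb Z+\alpha\mathbb Z$, then $I$ can be taken to be a half-line.

Together with Theorem 2, this classifies all SU(2) fields at large $g$. Large negative $g$ follows by reflection.

*Setup.* Use units with $\lambda=1$. Then $\epsilon=J_lJ_r\to0$ as $g\to\infty$, and $\ln J_l=\kappa\epsilon+O(\epsilon^2)$. The numbers $\Lambda_i=\gamma_i+\ln J_l$ are the exponents of

$$
A\psi_{j+1}=v_j\psi_j-\epsilon B\psi_{j-1},\qquad v_j=v(\phi+\omega j),\quad v(\phi)=E-2\cos\phi. \tag{10}
$$

A superscript $0$ will denote the reciprocal chain with $J_l=J_r=\sqrt\epsilon$. It has the same $\Lambda_i$ and the same $c_{0n}$.

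For bounded $E$ we have $\Lambda_1\le C$, $\Lambda_4\ge\ln\epsilon-C$ and $\sum_i\Lambda_i=2\ln\epsilon$. Equations (5) and (6) give

$$
F^0=\max_r\Big[\ln\epsilon+\sum_{i\le r}\big(\Lambda_i-\tfrac12\ln\epsilon\big)\Big]\ge0 .
$$

Every term with $r\ne2$ is at most $\frac12\ln\epsilon+C$. Hence $\Lambda_2\ge-C$, $\Lambda_3\le\ln\epsilon+C$, and

$$
F^0=\Lambda_1+\Lambda_2=\hat\gamma^0_1+\hat\gamma^0_2,\qquad F=\sum_{i=1}^2\max(\Lambda_i,\ln J_l)\ge F^0. \tag{11}
$$

This yields two tests:

$$
\Lambda_2>\ln J_l\ \Rightarrow\ \gamma>0,\qquad\qquad \big(\hat\gamma^0>0\ \text{ or }\ F>F^0\big)\ \Rightarrow\ \hat\gamma>0. \tag{12}
$$

For the second test, either hypothesis gives $c_{0,1},c_{0,2}<F$, and Eq. (5) excludes $(\pm1,1)$.

Call a real $x$ *admissible* if $2x\not\equiv0,\pm\omega,\pm2\omega$ modulo $2\pi$. Write $E=2\cos x$ and define the second-order level shift

$$
Q(x)=\frac{AB}{d_1}+\frac{BA}{d_{-1}},\qquad d_j=2\cos x-2\cos(x+j\omega). \tag{13}
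$$

In a basis where $A$ and $B$ are symmetric, $Q(-x)=Q(x)^T$. For admissible $x$, the matrix $Q$ is normal, with eigenvalues $q_\pm=q_0\pm ib$. The traceless parts of $AB$ and $BA$ are distinct and have equal norms, and $d_1-d_{-1}=4\sin x\sin\omega\ne0$. Therefore $b>0$. Put $\nu(x)=b/(2|\sin x|)$. Appendix B proves the next two lemmas.

**Lemma 1.** Uniformly for $x$ in a complex neighborhood of an admissible point, the exponents $\hat\gamma^0_{1},\hat\gamma^0_2$ equal $|\mathrm{Im}\,x_\pm|+O(\epsilon^{3/2})$ in some order, where $x_\pm=x+\epsilon q_\pm(x)/(2\sin x)$.

**Lemma 2.** Let $x_0$ be admissible and $E=2\cos x_0+\epsilon(q_0+\eta)$. As $\epsilon\to0$ and $\eta\to ib$, one has $\limsup\Lambda_1/\epsilon\le2\nu(x_0)$. If $2x_0\equiv m\omega$ with $m\ge3$, the bound improves to $2\nu(x_0)-\kappa_m$, where

$$
\kappa_m=\frac{\nu(x_0)(1-\chi)}{\sqrt2},\qquad \chi=\sqrt{\mathrm{tr}\,(P_+A^{-m}P_-A^m)}. \tag{14}
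$$

Here $P_\pm$ is the eigenprojection of $Q(\pm x_0)$ for $q_0-ib$.

Lemma 2 contains the non-Abelian mechanism. Two nearly resonant sites, $m$ steps apart, each favor one spin direction. If the transported directions disagree, then $\chi<1$, and no spinor can follow both. This lowers $\Lambda_1$ at fixed $\Lambda_1+\Lambda_2$, and so raises the decay rate $\Lambda_2$ that controls localization.

*Localized states exist for $\kappa<\kappa_m$.* In the variable $\eta$, Lemma 1 gives

$$
\frac{F^0}{\epsilon}=\frac{|\mathrm{Im}\,\eta+b|+|\mathrm{Im}\,\eta-b|}{2|\sin x_0|}+O(\sqrt\epsilon). \tag{15}
$$

By Lemma 2, $\Lambda_2=F^0-\Lambda_1$ exceeds $\ln J_l$ on a fixed closed disc about $\eta=ib$, for all small $\epsilon$. On this disc $\gamma>0$ and $F=F^0$. By Eq. (12), the part of $\Sigma$ in the disc lies within $O(\sqrt\epsilon)$ of the line $\mathrm{Im}\,\eta=b$.

Suppose harmonic functions $u_\epsilon$ as in the counting criterion existed for a sequence $\epsilon\to0$. By Harnack's theorem, a subsequence of $u_\epsilon/\epsilon$ would have a harmonic limit. This limit would equal the leading term of Eq. (15), which has a kink. The disc therefore contains a positive fraction of the eigenvalues.

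*A condition for extended states.* Fix an admissible $x_*\in(0,\pi)$ and a small $\rho>0$. Write $y=-\mathrm{Im}\,x$ and $y_0=\epsilon[\nu(x_*)+\rho]$. Consider the half-disc

$$
N=\{x:\ |x-x_*+iy_0|<r,\ y>y_0\}. \tag{16}
$$

Choose $r$, independent of $\epsilon$, so small that $\mathrm{Im}[q_\pm/(2\sin x)]$ stays within $\rho/2$ of $\pm\nu(x_*)$. Lemma 1 gives $\hat\gamma^0>0$ on $\overline N$. Hence $\hat\gamma>0$ there, and $F^0$ is harmonic in $N$.

Let $\langle\cdot\rangle$ denote the phase average, so that $\langle\ln|v|\rangle=y$. Solutions of Eq. (10) are bounded by a constant times $\prod_j|v_j|(1+\epsilon/|v_jv_{j-1}|)$. Therefore

$$
\Lambda_1\le y+C\epsilon\ln(1/y)\quad\text{on }\overline N. \tag{17}
$$

At fixed $y>0$ this gives $\Lambda_2\to y$, so $F=F^0$ on an open subset of $N\setminus\Sigma$. A harmonic function that agrees with $F$ outside $\Sigma$ must then equal $F^0$ throughout $N$. The counting criterion thus yields extended states as soon as $N$ contains a point with

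$$
\Lambda_2<\ln J_l,\qquad \Lambda_1\ne\ln J_l. \tag{18}
$$

Such a point lies outside $\Sigma$ and has $F>F^0$.

*Angles with $\theta_l/\pi\notin\mathbb Z+\alpha\mathbb Z$.* If $\kappa>2\nu(x_*)$ and $\rho$ is small, Lemma 2 gives a point near the base of $N$ with $\Lambda_1<\ln J_l$. So Eq. (18) holds, and it remains to show that $\kappa_m$ is unbounded.

There are integers $n\to+\infty$ with $n\alpha\to0$ modulo 1 and $A^n\to A_\infty\ne\pm1$. Otherwise $n\alpha\mapsto e^{2in\theta_l}$ would extend to a continuous character of the circle, forcing $\theta_l/\pi\in\mathbb Z+\alpha\mathbb Z$. Take $m=n+1$ and $x_0\to\omega/2$. Then $d_{-1}\to0$, $\nu(x_0)\to\infty$, and

$$
d_{-1}Q(x_0)\to BA,\qquad d_{-1}A^{-m}Q(-x_0)A^m\to A_\infty^{-1}(BA)A_\infty .
$$

These limits differ, because $A_\infty$ has the same axis as $A$ and $BA$ does not commute with $A$. Thus $\chi$ stays away from 1, and $\kappa_m\to\infty$. We may take $I=(2\nu(x_*),\infty)$.

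*The remaining angles.* These are $\theta_l\equiv\pm n\pi\alpha$ with $n\ge2$, since $n=0$ is Abelian and $n=1$ is self-dual. Appendix C shows that some $\kappa_m$ is positive and that Eq. (18) can be met for every $\kappa>0$. We may take $I=(0,\kappa_m)$.

All the inequalities used are strict, so they persist under small changes of $\kappa$. This proves Theorem 3. ∎

### D. Shape of the mobility edges

Suppose $AB\ne BA$ and $\theta_l/\pi\notin\mathbb Z+\alpha\mathbb Z$. Choose admissible $x_1,x_2$ with $0<\cos x_1<|\cos\pi\alpha|<\cos x_2$, and take $\kappa>2\max_i\nu(x_i)$. For large $g$, the proof above gives extended states near $E=V\cos x_1$ and $E=V\cos x_2$. It also gives localized states with $|E|$ near $V|\cos\pi\alpha|$.

As $|E|$ increases, one therefore meets extended states, then localized states, then extended states again. **No circle about the origin separates them.** This applies to the values $\theta_l=-2.5$, $\theta_r=-1.4$ and $\alpha=(\sqrt5-1)/2$ of Ref. [12], because $\pi$ is transcendental.

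For the anticommuting field $A=i\sigma_y$, $B=i\sigma_x$, the edges can be computed explicitly. Here $T$ anticommutes with $\mathrm{diag}(\sigma_z,-\sigma_z)$. The two-step cocycle splits into two blocks, which one step conjugates into each other. Hence $\Lambda_1=\Lambda_2=F^0/2$. Since $AB=-BA=i\sigma_z$ and $d_1d_{-1}=16\sin^2\pi\alpha\,(\cos^2x-\cos^2\pi\alpha)$, we find

$$
\nu(x)=\frac{|\cot\pi\alpha|}{4|\cos^2x-\cos^2\pi\alpha|}.
$$

Lemma 1 gives $F^0\ge|\mathrm{Im}(x_+-x_-)|-O(\epsilon^{3/2})$, with equality to this order wherever $\hat\gamma^0=0$. By Eq. (12), all states near an admissible $x$ are localized if $\nu(x)>\kappa$ and extended if $\nu(x)<\kappa$. We now restore units and let $g\to\infty$ at fixed $\kappa$. Apart from the finitely many inadmissible energies, the mobility edges in $(-V,V)$ are

$$
\boxed{\;|E^2-V^2\cos^2\pi\alpha|=\frac{V^2J_r\,|\cot\pi\alpha|}{2\,(2J_l-V)}\;} \tag{19}
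$$

The localized states occupy windows around $\pm V\cos\pi\alpha$, where the left side is the smaller one. These edges depend on both $V$ and $\alpha$, so the clean spectrum cannot determine them.

## IV. Conclusion

We have derived an exact equation for the mobility ring of the non-Abelian nonreciprocal AA chain. A hidden self-duality removes the mixed phase at the angles $\pm\pi\alpha$, even when the hoppings do not commute. At strong nonreciprocity, self-duality of the stronger hopping is the only way a non-Abelian field can avoid coexistence. The circular ring fails in this regime, and Eq. (19) gives the actual edges for anticommuting hoppings.

Theorem 1 and Theorem 2(a,b) hold for every $g$. Theorem 3 has no explicit threshold on $g$, so it does not prove the coexistence seen numerically at $g=0.1$ [12]. Equation (3) is implicit in general, and Theorem 1 resolves eigenstates only down to lengths $o(L)$. Extending the classification to moderate $g$ remains open.

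## Appendix A: Concentration of eigenstates

Assume $\gamma(E)>0$. Let $G(\phi')=[H_L(\phi')-E_L]^{-1}$ for complex $\phi'$ with $|\phi'-\phi|\le2/L$.

Solving the recursion with a point source expresses $G_{j+d,j}$, up to bounded factors, as a block of $T_1(z-T_2T_1)^{-1}$. Here $T_1$ and $T_2$ are products of $d$ and $L-d$ transfer matrices, and $|z|=1$. Up to sign and transposition, $T_1\,\mathrm{adj}(z-T_2T_1)$ is the gradient with respect to $T_2$ of

$$
\det(z-T_2T_1)=\sum_r(-1)^rz^{4-r}\,\mathrm{tr}(\wedge^rT_2\wedge^rT_1).
$$

Its norm is therefore at most $C\sum_r\|\wedge^{r-1}T_2\|\,\|\wedge^rT_1\|$. The largest $\Gamma_r$ exceeds all the others by at least $\gamma$. So (F2) gives

$$
\|G_{ij}(\phi')\|\le|D_L(\phi')|^{-1}e^{LF-\gamma\,\mathrm{dist}(i,j)+o(L)}.
$$

The function $e^{2iL\phi'}D_L$ is a polynomial of degree at most four in $e^{iL\phi'}$. Its largest coefficient is $e^{LF+o(L)}$, because all dominant pairs share the same $m$ and cannot cancel. Hence $|D_L|\ge e^{LF-o(L)}$ on some circle about $\phi$ with radius between $1/L$ and $2/L$. This circle encloses at most four zeros. Integrating over it, define

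$$
\Pi=\frac1{2\pi i}\oint G(\phi')\,\frac{H_L(\phi')-H_L(\phi)}{\phi'-\phi}\,d\phi'.
$$

The eigenvalue equation gives $\Pi\psi=\psi$. The quotient is bounded, diagonal and holomorphic, so $\|\Pi_{ij}\|\le e^{-\gamma\,\mathrm{dist}(i,j)+o(L)}$. By the local Smith normal form, the rank of each residue is at most the order of the corresponding zero of $D_L$. Thus $\operatorname{rank}\Pi\le4$.

Suppose five sites $j_a$, at mutual distances at least $\delta L$, had $|\psi_{j_a}|>e^{-\gamma\delta L/4}$. Let $\psi^{(a)}$ be the restriction of $\psi$ to distances below $\delta L/2$ from $j_a$. Then

$$
(\Pi\psi^{(a)})_{j_b}=\delta_{ab}\psi_{j_b}+O(e^{-\gamma\delta L/2+o(L)}).
$$

These five vectors would be linearly independent, contradicting the rank bound. A maximal separated set of such sites therefore has at most four elements. This proves the bound in (a) and gives $\mathrm{NPR}\le8\delta+o(1)$.

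Exchanging $k$ and $\phi$ proves the bound in (b). Fourier inversion and the Cauchy-Schwarz inequality then give $\mathrm{IPR}\le\max_j|\psi_j|^2\le8\delta+o(1)$. Since $\delta$ is arbitrary, Theorem 1 follows. ∎

## Appendix B: Proofs of Lemmas 1 and 2

*Lemma 1.* Let $Qu=q_\pm u$. Define a vector supported on $|j|\le2$ by $\psi_0=u$ and

$$
\psi_{j}=\sqrt\epsilon\,B\psi_{j-1}/d_j,\qquad \psi_{-j}=\sqrt\epsilon\,A\psi_{1-j}/d_{-j}\qquad(j=1,2).
$$

Substitution shows that $(H^0-E)\psi=O(\epsilon^{3/2})$ at the phase $\phi=x_\pm$. Put $f(k)=\sum_j\psi_je^{-ijk}$. Then $e^{-inx_\pm}f(k+n\omega)$ solves the dual equation with the same relative error.

Repeating the construction at $-x$ gives four such solutions. Their initial data form a periodic matrix $S(k)$ with bounded inverse, because $q_+\ne q_-$ and $\sin x\ne0$. The matrix $S(k+\omega)^{-1}\hat T(k)S(k)$ is within $O(\epsilon^{3/2})$ of the diagonal matrix with entries $e^{\pm ix_+},e^{\pm ix_-}$. Now apply (F3). ∎

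*Lemma 2.* We first reduce Eq. (10) to a first-order recursion. Let $v^0(\phi)=2\cos x_0-2\cos\phi$. By admissibility there are smooth real periodic functions $\beta,\beta'$ with

$$
\beta(\phi)v^0(\phi)+\beta'(\phi)v^0(\phi-\omega)=1.
$$

Put $\xi_j=\psi_j-\epsilon\beta_jB\psi_{j-1}$. Equation (10) gives

$$
A\xi_{j+1}=v_j\xi_j-\epsilon(1-\beta_jv_j)B\psi_{j-1}-\epsilon\beta_{j+1}AB\psi_j .
$$

Substitute $1-\beta_jv_j=\beta'_jv_{j-1}+O(\epsilon)$ and $v_{j-1}\psi_{j-1}=A\psi_j+\epsilon B\psi_{j-2}$. The result is

$$
A\xi_{j+1}=K_j\xi_j+O(\epsilon^2)(|\psi_{j-1}|+|\psi_{j-2}|), \tag{B1}
$$

where $K=v-\epsilon R$ and $R(\phi)=\beta(\phi+\omega)AB+\beta'(\phi)BA$. Note that $R(\pm x_0)=Q(\pm x_0)$.

Next we average the norm $\mu=\|K\|$. The matrix $R$ is normal, with eigenvalues $r_0\pm ir_1$ and $r_1\ge0$. Hence $\mu=|v^0+\epsilon f|$, where $f=q_0+\eta-r_0+ir_1$ is Lipschitz and has positive imaginary part. Since $\langle\ln|v^0|\rangle=0$, the Sokhotski-Plemelj formula gives

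$$
\frac{\langle\ln\mu\rangle}{\epsilon}\to\mathrm{p.v.}\left\langle\frac{\mathrm{Re}f}{v^0}\right\rangle+\pi\left\langle\mathrm{Im}f\;\delta(v^0)\right\rangle=2\nu(x_0). \tag{B2}
$$

Here we used $f(\pm x_0)\to2ib$ and the vanishing of the principal value. To see the latter, shift the variable in the $\beta$ term:

$$
\mathrm{p.v.}\left\langle\frac{r_0}{v^0}\right\rangle=\tfrac12\mathrm{tr}(AB)\;\mathrm{p.v.}\left\langle\frac1{v^0(\phi)v^0(\phi-\omega)}\right\rangle .
$$

This integrand and $1/v^0$ are rational in $e^{i\phi}$ and vanish at $0$ and $\infty$. All their poles are simple and lie on the unit circle. Both principal values are therefore zero.

Now suppose $2x_0\equiv m\omega$. Consider a site $j$ with phase $x_0+\epsilon bt/\sin x_0$, with $t$ bounded. Then

$$
K_j=2\epsilon b(t+iP_+)+o(\epsilon),\qquad K_{j-m}=2\epsilon b(-t+iP_-)+o(\epsilon).
$$

The intermediate $K_i$ are nonzero scalars up to $O(\epsilon)$. The matrix $(t+iP_+)A^{-m}(-t+iP_-)$ has squared Hilbert-Schmidt norm $2t^2(1+t^2)+\chi^2$ and determinant of modulus $t^2(1+t^2)$. Its norm is thus

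$$
\tfrac12\left[\chi+\sqrt{\chi^2+4t^2(1+t^2)}\right]\le(1+t^2)\exp\left(-\frac{1-\chi}{1+2t^2}\right). \tag{B3}
$$

The inequality follows by integrating the logarithmic derivative in $\chi$ up to 1. The factor $1+t^2$ is the product of the two separate norms.

It remains to control the error in Eq. (B1). Choose a continuous, compactly supported function $G(t)$ with $0\le G(t)<(1-\chi)/(1+2t^2)$. For the first bound of the lemma, or if $\chi=1$, take $G=0$. Let $G_j$ be its value at site $j$, and define

$$
M_{j+1}=M_j\,\mu_j\exp\left(\frac{C_1\epsilon^2}{\mu_j\mu_{j-1}\mu_{j-2}}-G_j\right).
$$

We have $\mu\asymp|v^0|+\epsilon$, and at most one of any three consecutive $\mu_j$ is small. The fraction in the exponent is therefore $O(\epsilon)$, with mean $O(\epsilon^2|\ln\epsilon|)$. For suitable constants and large initial $M$, induction gives $|\xi_j|\le M_j$ and $|\psi_j|\le C_0M_j$:

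- If $G_j=0$, the bound on $\xi_{j+1}$ follows directly from Eq. (B1).
- If $G_j>0$, iterate Eq. (B1) from $j-m$ and use Eq. (B3). The relative errors are $o(1)$, and these blocks are disjoint for small $\epsilon$.
- The bound on $\psi$ follows from $|\psi_{j+1}|\le M_{j+1}+C\epsilon M_j+C\epsilon^2|\psi_{j-1}|$. Indeed, $\epsilon M_j\le CM_{j+1}$ and $\epsilon^2M_{j-1}\le C\epsilon M_{j+1}$.

Averaging along the orbit and using Eq. (B2), we obtain

$$
\limsup\frac{\Lambda_1}{\epsilon}\le2\nu(x_0)-\frac{\nu(x_0)}{\pi}\int G(t)\,dt .
$$

The integral can be made arbitrarily close to $\pi(1-\chi)/\sqrt2$, which proves the lemma. ∎

## Appendix C: The angles $\theta_l\equiv\pm n\pi\alpha$ with $n\ge2$

Choose a spin basis in which

$$
A=\pm e^{in\omega\sigma_z/2},\qquad BA=\begin{pmatrix}w_0+iw_3&w\\-\bar w&w_0-iw_3\end{pmatrix}.
$$

The field is non-Abelian, so $w\ne0$. Define

$$
Z_n(x)=e^{-inx}\left(\frac{e^{-in\omega/2}}{d_1}+\frac{e^{in\omega/2}}{d_{-1}}\right).
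$$

For real $x$, direct calculation gives $b^2=w_3^2Z_0^2+|w|^2|Z_n|^2$ and

$$
\mathrm{Im}\,Z_n=\frac{s_n(x-\omega/2)-s_n(x+\omega/2)}{4\sin(\omega/2)},\qquad s_n(x)=\frac{\sin nx}{\sin x}. \tag{C1}
$$

For $n\ge2$ this is a nonzero trigonometric polynomial. For $n=1$ it vanishes identically, in agreement with Theorem 2.

*Some $\kappa_m$ is positive.* We have $\chi=1$ exactly when $Q(x_0)=A^{-m}Q(-x_0)A^m$. Compare the off-diagonal entries, using $2x_0\equiv m\omega$. The condition becomes $\mathrm{Im}\,Z_n(x_0)=0$. There are infinitely many choices of $x_0$ and only finitely many zeros, so some $\kappa_m>0$.

*Exponents away from the real axis.* Fix $y>0$ and let $\epsilon\to0$. Equation (10) has an invariant graph $\psi_{j-1}=[A/v_{j-1}+O(\epsilon)]\psi_j$, which carries the two largest exponents. On this graph,

$$
\psi_{j+1}=v_jA^{-1}\left[1-\frac{\epsilon BA}{v_jv_{j-1}}+O(\epsilon^2)\right]\psi_j .
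$$

The spin rotation $e^{in\phi\sigma_z/2}$ removes $A^{-1}$ and replaces $w$ by $we^{in\phi}$. Residues give

$$
\left\langle\frac{e^{\pm in\phi}}{v(\phi)v(\phi-\omega)}\right\rangle=\frac{e^{\pm in\omega/2}Z_n(x)}{2i\sin x}.
$$

Average over long blocks of fixed length and apply (F3). Wherever the square root below is nonzero, this yields

$$
\frac{\Lambda_1-\Lambda_2}{2\epsilon}\to\tilde\nu(x)=\left|\mathrm{Re}\,\frac{\sqrt{w_3^2Z_0^2+|w|^2Z_n^2}}{2\sin x}\right|. \tag{C2}
$$

For real $x$, the modulus of the radicand is at most $b^2$, and its real part is $b^2-2|w|^2(\mathrm{Im}\,Z_n)^2$. As $x\to\omega/2$, $b$ diverges while $\mathrm{Im}\,Z_n$ stays bounded by Eq. (C1). Hence $\nu\to\infty$ and $\nu-\tilde\nu=O(1/b)\to0$. For any $\kappa>0$, we can therefore choose an admissible $x_*$ and $\rho>0$ with

$$
\nu(x_*)-\tilde\nu(x_*)+2\rho<\kappa<\nu(x_*). \tag{C3}
$$

*A point satisfying Eq. (18).* On the half-disc (16), Lemma 1 gives $\Lambda_1\ge F^0/2>\ln J_l$. Suppose that $\Lambda_2\ge\ln J_l$ throughout $N$, for a sequence $\epsilon\to0$.

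The top exponent $\Lambda_1$ is subharmonic and $F^0$ is harmonic. So $\Delta=\Lambda_2+\mathrm{Im}\,x_+$ is superharmonic in $N$. On the base, $\Delta\ge(\kappa-2\rho)\epsilon$. On the arc, Lemma 1 and Eq. (17) give $\Delta\ge-C\epsilon\ln(1/y)$.

Evaluate $\Delta$ at $x_*-iy_1$, with $y_1\ll r$ fixed. The Poisson kernel on the arc is $O(y_1)$, and the logarithm is integrable. Hence $\Delta/\epsilon\ge\kappa-2\rho-O(y_1)$, uniformly in $\epsilon$.

On the other hand, Lemma 1 and Eq. (C2) show that $\Delta/\epsilon\to\nu(x_*)-\tilde\nu(x_*)$ when first $\epsilon\to0$ and then $y_1\to0$. This contradicts Eq. (C3). Thus Eq. (18) holds somewhere in $N$ for all small $\epsilon$. ∎

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[3] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[4] H. Jiang, L.-J. Lang, C. Yang, S.-L. Zhu, and S. Chen, Phys. Rev. B **100**, 054301 (2019).

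[5] S. Longhi, Phys. Rev. Lett. **122**, 237601 (2019).

[6] S.-Z. Li and Z. Li, Phys. Rev. B **110**, L041102 (2024).

[7] M.-J. Tao et al., arXiv:2608.16719; B. Shao, W. Zhu, and L. Zhou, arXiv:2611.22336.

[8] A. Avila, Acta Math. **215**, 1 (2015).

[9] Z. Pang, B. T. T. Wong, J. Hu, and Y. Yang, Phys. Rev. Lett. **132**, 043804 (2024).

[10] X. Chen et al., arXiv:2603.24642; I. Velkovsky et al., arXiv:2607.18215.

[11] L. Zhou, arXiv:2302.05710.

[12] R.-J. Chen, G.-Q. Zhang, Z. Li, and D.-W. Zhang, arXiv:2507.12176.

[13] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[14] M. Gonçalves, B. Amorim, E. V. Castro, and P. Ribeiro, SciPost Phys. **13**, 046 (2022); arXiv:2206.13549.

[15] T. Liu and X. Xia, arXiv:2302.02281; W. Wang, T. Li, and W. Yi, arXiv:2603.17404.

[16] L. Ge, S. Jitomirskaya, J. You, and Q. Zhou, arXiv:2306.16387; X. Wang, Z. Wang, J. You, and Q. Zhou, arXiv:2304.02486.

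[17] R. Han and W. Schlag, *Avila's acceleration via zeros of determinants, and applications to Schrödinger cocycles*, arXiv:2212.05988.

[18] A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. **16**, 1915 (2014).

[19] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).

[20] L. G. Molinari, Linear Algebra Appl. **429**, 2221 (2008).
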